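# An Upper Bound for Packings of Regular Tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract** We prove that every packing of congruent regular tetrahedra has packing density $D<0.9999$.

## 1 Introduction

"We propose as a challenge the task of finding an upper bound with a significantly larger value of $\delta$ (e.g., $\delta>0.01$)" (Simon Gravel, Veit Elser & Yoav Kallus [6], on the fraction $\delta$ of space which regular tetrahedra must leave empty).

The packing density of regular tetrahedra is part of Hilbert's 18th problem. Some space must stay empty, because the dihedral angle $\alpha=\cos^{-1}\frac13$ does not fit. Five tetrahedra about an edge leave a gap of $2\pi-5\alpha\approx0.1284$, and two tetrahedra against a face leave a gap of $\pi-2\alpha\approx0.6797$. It is hard to turn these angles into volume, because neighboring tetrahedra can slide and twist.

John Conway & Salvatore Torquato [3] constructed packings with $D>0.717$. Elizabeth Chen [1] reached $D>0.7786157$, above the density of spheres. Denser packings were found by Amir Haji-Akbari et al. [7], by Kallus, Elser & Gravel [10], and by Torquato & Yang Jiao [12]. The record $D=\frac{4000}{4671}\approx0.856347$ belongs to Chen, Michael Engel & Sharon Glotzer [2].

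Much less is known from the other side. Gravel, Elser & Kallus [6] studied nested balls centered on the edges, and proved $D\le1-2.6\cdot10^{-25}$. Jiao & William Shan [9] extended their theorem to higher dimensions. They also report two unrefereed improvements in dimension 3: $D\le1-5\cdot10^{-8}$ by Zhang & Yang, and $D\le1-1.94\cdot10^{-7}$ by Zhang.

Here we increase the last of these empty fractions by a factor of more than 500.

**Theorem.** *Every packing of congruent regular tetrahedra in $\mathbf R^3$ has upper density $D<1-10^{-4}$.*

The packing need not be periodic, and the orientations are arbitrary. The proof can be checked with a pocket calculator. We do not reach the suggested value $\delta>0.01$, and we do not improve the record packing.

## 2 Description by Construction

We cut the packing by a plane. This gives a family of polygons, and we join two polygons by a 'bridge' when their faces almost touch. If nearly all of the surface is in contact, then Euler's formula forces many closed walks around the bridges. The angle $\alpha$ allows a short walk to close only if some of its contacts are tilted or twisted. We average over all planes, and find that twisted contacts leave part of the surface exposed. The exposed surface has empty space above it.

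The use of Euler's formula for packings in the plane goes back to László Fejes Tóth [5]. Mean value relations of this kind are standard for tessellations (see Richard Cowan & Viola Weiss [4]). Local scores are familiar from the proof of the Kepler conjecture [8].

Until Sec. 4.5, we fix $N$ pairwise disjoint regular tetrahedra with edge length 1, and a parameter $0<t\le\frac1{1000}$.

### 2.1 The patches & prisms

The 'inner triangle' $\Delta$ of a face $F$ consists of the points at distance at least $3t$ from the edges of $F$. Its side is
$$k=1-6\sqrt3\,t>0.9896 .$$

Let $F,F'$ be faces of different tetrahedra, with outward normals $n\ne n'$. Their 'tilt' $\epsilon$ is the angle between $n$ and $-n'$, and we put $\eta=2\sin\frac\epsilon2$. Let $R$ be the reflection which exchanges the two face planes and their outer sides. For $y$ in the plane of $F$, we have
$$Ry=y+g(y)\nu,\qquad \nu=\frac{n-n'}{|n-n'|}.$$
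The 'gap' $g$ is an affine function with slope $\eta$. It has no zero on $F\cap RF'$, since $F$ and $F'$ are disjoint.

Put $h=2t$ if $\eta\le\frac1{30}$, and $h=t$ otherwise. The 'patch' of $F'$ on $F$ is the convex polygon
$$P=\{y\in\Delta\cap R\Delta' : 0<g(y)\le h\},$$
if this set is nonempty. The patch of $F$ on $F'$ is then $RP$. The segments $[y,Ry]$, $y\in P$, form a convex 'prism'.

For $y\in P$, the disk of radius $3t$ about $y$ lies in $F\cap RF'$. Therefore
$$g>3t\eta\ \text{ on }P,\qquad \eta<\tfrac13,\qquad \epsilon\le1.005\,\eta<0.335. \tag{1}$$

We use the following data of a patch.

- $a$ and $p$ are its area and perimeter, divided by those of $\Delta$.
- $a^*$ is the relative area of the part where $g\le t$.
- $G$ and $\bar g$ are the maximum and mean of $g$.

The isoperimetric inequality gives the first bound below. The second holds because $P$ lies in a strip of width $G/\eta$, and area is at most width times half the perimeter. The third holds for every nonnegative affine function on a convex polygon.
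$$p\ge0.777\sqrt a,\qquad \eta\,ka\le2\sqrt3\,Gp,\qquad G\le3\bar g. \tag{2}$$

We discard all patches with $a\le25t^2$. A remaining patch is 'large' if
$$\eta\le\tfrac1{30},\qquad a>\tfrac17,\qquad P=\Delta\cap R\Delta'.$$
Otherwise it is 'small'.

### 2.2 The bridges & walks

A generic plane $\Pi$ cuts the tetrahedra in $N_p$ polygons, with $N_c$ corners in total. Whenever $\Pi$ meets both $P$ and $RP$, we draw one segment from $\Pi\cap P$ to $\Pi\cap RP$. We call it a large or small 'bridge', according to the patch. By Lemma 1 below, the $N_b$ bridges are disjoint and meet the polygons only at their ends.

We trace the boundary of the union of polygons and bridges, keeping the union on the left. This gives closed 'walks', which together pass each corner once and cross each bridge twice. By Euler's formula, there are at least $N_b-N_p$ walks.

At a corner with interior angle $\alpha'$, a walk turns left by $\pi-\alpha'$. In crossing a bridge it turns right twice, by a total angle which we write as $\pi-\theta$. The two crossings of a bridge have opposite values of $\theta$. Also, $|\theta|$ is the angle between the projections of $n$ and $-n'$ to $\Pi$.

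The total turning of a walk is $\pm2\pi$. So a walk with $w$ corners and $m$ crossings satisfies
$$\sum\theta\ \ge\ \sum\alpha'+(m-w-2)\pi. \tag{3}$$

### 2.3 The stretches & twists

A 'stretch' is the part of a walk between consecutive corners.

At a corner, the walk passes from a face with outward normal $n_1$ to one with outward normal $n_2$. Let $d$ be the unit vector along $n_1\times n_2$. We carry $d$ along the next stretch, applying the linear part of $R$ at each bridge. The 'twist' $\phi\in[0,\pi]$ of the stretch is the angle between the result and the vector $d$ of the next corner.

Let $e,e'$ be the outward normals of the first and last edges, taken within the first and last faces of the stretch, and carried to a common face in the same way. Then
$$\phi=\begin{cases}\angle(e,e')&\text{if the number of crossings is odd,}\\ \angle(e,-e')&\text{if it is even.}\end{cases} \tag{4}$$
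In particular, a stretch with no crossing has twist $\frac\pi3$.

### 2.4 The charges

Put
$$\gamma=\tfrac5{12},\qquad s(\phi)=\min\left(\gamma,\tfrac7{12}\phi\right),\qquad \beta(\alpha')=\max\left(0,\tfrac12-1.4\,\alpha'\right).$$
We charge the parts of a walk as follows.

| part | charge |
|---|---|
| corner | $\frac1{12}+\beta(\alpha')$ |
| crossing of a large bridge | $4.6\max(\epsilon,\theta)$ |
| crossing of a small bridge | $\gamma+1.4\max(\epsilon,\theta)$ |
| stretch which crosses no small bridge | $s(\phi)$ |

### 2.5 The measure on planes

We measure the planes $\{x: u\cdot x=c\}$ by $du\,dc$, where $du$ is the uniform probability measure on the unit sphere. We use these classical facts [11].

- The planes meeting a segment have measure half its length. Among them, the cosine $\zeta\in[0,1]$ of the angle between $u$ and the segment has density $2\zeta$, and the azimuth of $u$ is uniform and independent.
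- The planes meeting a convex polygon have measure a quarter of its perimeter. Among them, the angle $\psi\in[0,\frac\pi2]$ between $u$ and the normal has density $\frac4\pi\sin^2\psi$.
- The traces on a fixed plane have measure $\frac14dL$, where $dL$ is Crofton's measure on lines. For $dL$, the lines meeting a convex set have measure equal to its perimeter. The length in which $L$ meets any region integrates to $\pi$ times its area.
- The planes meeting a tetrahedron have measure $6(\pi-\alpha)/4\pi$, its mean width.

## 3 Lemmas & Equations

### 3.1 The prisms are empty

**Lemma 1.** *A prism meets no third tetrahedron, and different prisms are disjoint. A face carries at most 83 patches, including the discarded ones.*

*Proof.* Take the cylinder of radius $r=3t\cos\frac\epsilon2$ about a segment $[y,Ry]$ of the prism. The faces $F$ and $F'$ cut completely across it, and enclose a chamber of height at most $h+3t\eta$.

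Suppose a third tetrahedron contains a point of the segment. Shrink it towards this point until its edge length is $r$. It then lies in the cylinder and misses $F\cup F'$, so it lies in the chamber. Its minimal width is $r/\sqrt2$. This exceeds $2.09t$ in general, and $2.12t$ if $\eta\le\frac1{30}$. But the height of the chamber is at most $2t$ if $\eta>\frac1{30}$, and at most $2.1t$ otherwise. This is a contradiction.

Now suppose $x$ lies in two prisms. A point of $\Delta$ is at distance at least $2\sqrt2\,t$ from the other three face planes of its tetrahedron. So $x$, which is within $2t$ of such a point, cannot lie outside two face planes of the same tetrahedron.

Consider the sphere of radius $2.5t$ about $x$. Each face of the two prisms cuts off a cap. The cap lies within $2.5t/\cos\frac\epsilon2<2\sqrt2\,t$ of a point of the inner triangle, so it lies in the tetrahedron. If there are four different tetrahedra, then the distances from $x$ to the four planes sum to at most $4t$. The four disjoint caps then cover a fraction at least $2-\frac45>1$ of the sphere, which is impossible. If the prisms share a face, then the other two caps have angular radii at least $\cos^{-1}0.8>0.64$ and centers at most $0.67$ apart. So they overlap, which is also impossible.

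Finally, by (1), different patches on $F$ come from different tetrahedra. These lie within distance $1.002$ of $F$, in a region of volume less than $9.82<84\cdot\frac{\sqrt2}{12}$. ∎

### 3.2 The overlap of two triangles

**Lemma 2.** *Let two congruent equilateral triangles in a plane intersect in a polygon $Q$, with relative area $a>0$ and relative perimeter $p$. Let $\varphi\in[0,\frac\pi3]$ be the least angle between an outward normal of one and an outward normal of the other. Then*
$$p\ge a,\qquad a\le a_0(\varphi):=\frac1{\frac12+\cos(\frac\pi3-\varphi)},$$
$$p\ge\sqrt{8a/9}\ \ \text{ if } a\le\tfrac38,\qquad p\ge0.36+0.48a\ \ \text{ if }\tfrac38\le a\le\tfrac58 .$$

*Proof.* If $\varphi=0$ then $p=\sqrt a$, so assume $\varphi>0$. Let $A(z)$ be the area of $Q$ when the centers differ by $z$. By the Brunn–Minkowski inequality, $\sqrt A$ is concave on its support. It is also invariant under rotation by $\frac{2\pi}3$. So $A$ is nonincreasing along rays from 0. At $z=0$, the hexagon $Q$ is circumscribed about the common incircle, with exterior angles $\varphi$ and $\frac{2\pi}3-\varphi$. This gives $a=p=a_0(\varphi)$ there.

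Let $r_0$ be the inradius of the triangles. Write $Q$ as a signed sum of triangles with apex midway between the centers. We get
$$2A=r_0\operatorname{per}(Q)+z\cdot\nabla A\le r_0\operatorname{per}(Q),$$
which says $a\le p$.

For the rest we use Lhuilier's inequality [5]. A convex polygon with exterior angles $\omega_i$ satisfies $\operatorname{per}^2\ge4A\sum\tan\frac{\omega_i}2$.

If $Q$ has at most 4 sides, then two exterior angles sum to $\frac{4\pi}3$. So $\sum\tan\frac{\omega_i}2\ge8/\sqrt3$ and $p\ge\sqrt{8a/9}$.

If $Q$ has 5 sides, then it uses all three sides of one triangle, two of them consecutively. So $Q$ contains a vertex of that triangle and meets the opposite side, which gives $p\ge1/\sqrt3$. One exterior angle is $\frac{2\pi}3$, so $\sum\tan\frac{\omega_i}2\ge7/\sqrt3$ and $p\ge\sqrt{7a/9}$.

If $Q$ has 6 sides, then its perimeter is a fixed multiple of the sum of the six signed distances from the origin to its sides. This sum does not depend on $z$, so $p=a_0(\varphi)\ge\frac23$.

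Each case implies the last two claims. ∎

### 3.3 The charge of a walk

**Lemma 3.** *A walk with $w$ corners and $m$ crossings has total charge at least $1+\frac12(m-w)$.*

*Proof.* Let $E$ be the sum of the tilts of the crossings. The terms $\max(\epsilon,\theta)$ contribute at least $1.4E$, and at least $4.6E$ if all bridges are large. Call a stretch 'saturated' if it crosses a small bridge or has $\phi\ge\frac57$. Each saturated stretch contributes a further $\gamma$.

Along with $d$, we carry the normal of the current face, changing its sign at each corner and each crossing. This frame rotates by $\alpha$ about $d$ at each corner, always in the same sense. It rotates by $\epsilon$ at each crossing, and by $\pm\phi$ about the normal at the end of each stretch. After one circuit, the normal has been multiplied by $(-1)^{m-w}$. Write these rotations in the moving frame, and delete those of the crossings. The product changes by a rotation of angle at most $E$. So, for $w\ge1$:

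> $(*)$ Omit any one stretch. Draw $w$ consecutive arcs of length $\alpha$ on the unit sphere, turning by the signed twists of the other stretches. The end of this path is within $E$ of the start if $m-w$ is even, and within $E$ of its antipode if $m-w$ is odd.

Straightening a turn of size $\phi$ moves the end of the path by at most $\phi$.

If $w=0$, then $m\ge3$, since two faces are joined by at most one bridge.

**Case 1: $m<w$.** Some stretch has no crossing, so it is saturated. The charge is at least $\frac1{12}+\gamma=\frac12$.

**Case 2: $m\ge w+2$.** We have $\beta(\alpha')+1.4\alpha'\ge\frac12$. By (3), the charge is at least $\frac7{12}w+1.4\pi(m-w-2)$, plus $\gamma$ for each saturated stretch. This suffices if $m\ge w+3$ or $w\ge4$. Otherwise we need charge 2.

- If $w=3$, one saturated stretch suffices. If there is none, then $(*)$ gives $E\ge2\pi-3\alpha-\frac{10}7>1$, and $4.6E>2$.
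- If $w=2$, two saturated stretches suffice. Otherwise $E\ge2\alpha-\frac57$, and $1.4E>2$.
- If $w=1$, then $E\ge\alpha$, and both $\gamma+1.4\alpha$ and $4.6\alpha$ exceed 2.

It remains to treat $m=w$ and $m=w+1$. We must show that the stretches and crossings contribute at least
$$b=1+\tfrac12(m-w)-\tfrac w{12}.$$
We may assume $b>0$.

**Case 3: the shortest walks.** If $w=1$, then $E\ge\alpha$ and $1.4E>b$.

If $(w,m)=(2,3)$, then $E\ge\pi-2\alpha$. Both $\gamma+1.4E$ and $4.6E$ exceed $b=\frac43$.

Let $(w,m)=(3,4)$, so that $b=3\gamma$. Take an unsaturated stretch with twist $\phi$. The two arcs adjacent to it span a distance $\lambda$ with $\cos\lambda=\frac19-\frac89\cos\phi$, so $\lambda\ge2\alpha-\phi^2/\sqrt2$. A spherical triangle has perimeter at most $2\pi$, so $(*)$ gives
$$E\ge\lambda+\alpha-\pi\ge0.5512-0.5051\,\phi,\qquad\text{hence}\qquad\gamma-s(\phi)\le1.16\,(E-0.19).$$
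If all bridges are large, then $4.6E$ pays for three such deficits. Otherwise there are at most two, and $1.4E$ pays for them if $E\le0.47$.

Let $E>0.47$. With at least two small crossings, the contribution is at least $2\gamma+1.4E>3\gamma$. With exactly one, (1) shows that it is at least $\gamma+1.4\cdot0.335+4.6\cdot0.135>3\gamma$.

From now on, either $m=w$ and $2\le w\le11$, or $m=w+1$ and $4\le w\le17$.

**Case 4: at least two saturated stretches.** They contribute $b$, unless there are exactly two, $m=w+1$, and $w\le7$.

In that event, omit one of them in $(*)$ and straighten the unsaturated turns, whose sum we call $\Phi$. Two geodesic arcs remain, and their lengths are multiples of $\alpha$. Whatever the angle between them, $E+\Phi$ is at least the distance from some $j\alpha$ to the odd multiples of $\pi$, where $0\le j\le w$ and $j\equiv w\pmod 2$.

This distance exceeds $0.55$, and it exceeds $0.67$ if $w=4$. So $\frac7{12}\Phi+1.4E\ge\frac23-\frac w{12}=b-2\gamma$.

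**Case 5: at most one saturated stretch.** Omit that stretch, or the one with the largest twist if none is saturated. Let $x_1,\dots,x_{w-1}$ be half the other twists, and put $Y=\sum x_j$. These stretches contribute $\frac76Y$.

Let $\mathbf i$ be the initial normal, and $\pm\mathbf k$ the initial $d$. The product of the rotations along the path is the unit quaternion
$$q=e^{w\alpha\mathbf k/2}\prod_j(\cos x_j+\mathbf u_j\sin x_j),$$
where the $\mathbf u_j$ are unit vectors in the span of $\mathbf i,\mathbf j$. By $(*)$, the $\mathbf k$-component of $q$ (if $m=w$) or its real part (if $m=w+1$) has size at most $E/2$.

Put $\Theta=|\sin\frac{w\alpha}2|$ or $\Theta=|\cos\frac{w\alpha}2|$ respectively. Only terms with an even number of factors $\mathbf u_j$ contribute to these components. The term with no factor contributes at least $\Theta(1-\frac12\sum x_j^2)$ in size. The terms with two factors have total norm at most $\frac12(Y^2-\sum x_j^2)$, and those with $2i$ factors have total norm at most $Y^{2i}/(2i)!$. Therefore
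$$\frac E2\ \ge\ \Theta+1-\cosh Y+\frac{(1-\Theta)Y^2}{2(w-1)}. \tag{5}$$

Put $Y_0=\frac67\cdot\frac{w-1}w\,b$. The values are:

| $(w,m)$ | $(5,5)$ | $(10,10)$ | $(8,9)$ | $(13,14)$ | all others |
|---|---|---|---|---|---|
| $\Theta\ge$ | 0.0641 | 0.128 | 0.209 | 0.146 | 0.39 |
| $Y_0\le$ | 0.4 | 0.129 | 0.625 | 0.33 | 0.75 |

In every column, the right side of (5) is positive at $Y_0$. It is concave in $Y$, so $E\ge2\Theta\max(0,1-Y/Y_0)$.

If the omitted stretch is saturated, then the contribution is at least
$$\gamma+\tfrac76Y+1.4E\ \ge\ \gamma+\min\left(\tfrac{w-1}wb,\ 2.8\,\Theta\right)\ \ge\ b .$$
Here we use $b\le w\gamma$ and the table. If it is not saturated, then all bridges are large, and the contribution is at least
$$\tfrac w{w-1}\cdot\tfrac76Y+4.6E\ \ge\ \min(b,\ 9.2\,\Theta)=b. \qquad∎$$

## 4 Proof by Computation

### 4.1 The average score

Fix a face $F$ and a line $L$ in its plane. A 'free chord' is a maximal segment of $L\cap\Delta$ outside the patches, each end of which lies on $\partial\Delta$ or on a large patch. The two sides containing its ends bound a sector which contains the chord. We call the angle of this sector the 'angle' $\phi$ of the chord ($\phi=0$ for a strip). Put
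$$X(F)=\frac13\int\sum_{\text{free chords on }L}s(\phi)\ dL .$$

The 'score' of $F$ is
$$Z(F)=\sum_{P\subset F}z(P)-X(F)-5t,\qquad z(P)=\begin{cases}(1-5.3\eta)\,kp-\frac73G&P\text{ large},\\[2pt] \frac7{12}(1-3\eta)\,kp-\frac23G&P\text{ small}.\end{cases}$$

**Proposition 4.** *The average of $Z$ over all faces is at most $0.8919$.*

*Proof.* Summing Lemma 3 over the walks in a plane, we get
$$2N_b-(\text{charges of crossings and stretches})\ \le\ N_p+\tfrac7{12}N_c+\sum\beta(\alpha'). \tag{6}$$
We integrate over all planes and divide by $3N$. There are $4N$ faces. To write the result as an average over faces, we multiply an integral belonging to one face by $\frac43$. We multiply an integral belonging to a prism by $\frac23$, and assign it to each of its two faces.

**1. The right side.** The integral of $N_c$ is $3N$. The term $N_p$ gives $(\pi-\alpha)/2\pi<0.30409$.

For a plane through an edge, with cosine $\zeta$ and suitably measured azimuth $\chi$,
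$$\zeta\sin\alpha\,\cot\alpha'=\tfrac13-(1-\zeta^2)\left(\tfrac16+\tfrac12\cos2\chi\right)\le\tfrac23 .$$
If $\alpha'\le x\le\frac5{14}$, this gives first $\zeta\le0.264$, and then $\zeta\sin\alpha\le(0.2132-\frac12\cos2\chi)\tan x$. So the probability of $\alpha'\le x$ is at most
$$\tfrac98\left(0.2132^2+\tfrac18\right)\tan^2x\le0.21x^2 .$$
The mean of $\beta$ is at most $1.4\int_0^{5/14}0.21x^2\,dx<0.00447$. Hence the right side of (6) gives at most $0.8919$.

**2. The number of bridges.** For fixed $u$, the reflection shifts the heights of all points of $P$ in the same direction, by at most $G|u\cdot\nu|$. So the planes meeting both $P$ and $RP$ have measure at least $\frac34kp-\frac12G$. The term $2N_b$ gives at least $kp-\frac23G$ for each patch.

**3. The tilts.** The two crossings of a bridge have $\sum\max(\epsilon,\theta)=\epsilon+\max(\epsilon,|\theta|)$. Let $\psi$ be the angle between $u$ and $\nu$, and put $x=\eta/(2\sin\psi)$. Both $n$ and $-n'$ are at angle $\frac\epsilon2$ from $\nu$, so
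$$\max(\epsilon,|\theta|)\le2\sin^{-1}\min(1,x)\le2x+1.142x^2 .$$
A plane with a bridge meets the section of the prism by the mirror of $R$, whose perimeter is at most $3kp$. Over the planes meeting this section, the last bound has mean $(\frac4\pi+0.571\eta)\eta$. By (1), the tilt terms cost at most $5.3\eta kp$ for a large patch, and $1.75\eta kp$ for a small patch.

**4. The irregular stretches.** Call a stretch 'irregular' in each of the following cases.

- It meets a segment joining a vertex of a face to the corresponding vertex of the inner triangle.
- It passes over a patch which has no bridge in $\Pi$.
- It crosses a large bridge, and $\Pi$ meets a lateral edge $[y,Ry]$ of that prism.

We bound the charge $s(\phi)$ of an irregular stretch by $\gamma$. A face has three vertex segments of length $6t$, which cost $\frac43\cdot9t\gamma=5t$.

For a small patch, the fixed charges $\gamma$ of its crossings and its irregular stretches together cost at most $\gamma$ for each plane meeting $P$, and $\gamma$ for each plane meeting $RP$. This gives $\gamma kp$.

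For a large patch, a plane which meets only one of $P,RP$ also meets a lateral edge. There are at most 6 lateral edges, each of length at most $G$. In each plane at most 2 stretches are affected. This gives $\frac23\cdot3G\cdot2\gamma=\frac53G$.

**5. The regular stretches.** Consider a regular stretch which crosses no small bridge. It enters the first inner triangle, and leaves the last one, through the sides which correspond to its first and last edges. At a bridge, it enters $P$ and leaves $RP$ through corresponding sides. Each side of a large patch lies on $\partial\Delta$ or on $\partial R\Delta'$.

With no crossing, the stretch contains a free chord between two sides of $\Delta$.

With one crossing, we may exchange the faces so that the side in question lies on $\partial R\Delta'$. The stretch then contains a free chord from $\partial\Delta$ to this side. (If the side lies on both boundaries, the twist is 0.)

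With two crossings, the stretch contains a free chord between two patches on the middle face. Its ends are interior to $\Delta$, so they lie on the reflected sides which correspond to the first and last edges.

Three or more crossings are impossible, because a middle crossing would use a side of a patch which is interior to both triangles.

By (4), the angle of the free chord equals the twist. So these stretches cost at most $X(F)$ for each face.

Adding steps 2–5 gives the score. ∎

### 4.2 The cost of the free chords

Suppose $F$ has $\ell\le6$ large patches, and let $f_0=1-\sum a$ be the fraction of $\Delta$ outside all patches.

The lines which cut a chord of length at most $x$ from a sector of angle $\phi$ have measure $r(\phi)x$, where
$$r(\phi)=\int_0^{\pi-\phi}\frac{\sin\xi\,\sin(\xi+\phi)}{\sin\phi}\,d\xi=\tfrac12\left(1+(\pi-\phi)\cot\phi\right).$$

For a chord of length $\sigma$ and any $\mu>0$, we write $s\le\mu\sigma+\max(0,s-\mu\sigma)$. The first term contributes at most $\frac{\pi\sqrt3}{12}\mu f_0\le0.4535\mu f_0$ to $X$. The second contributes at most $r(\phi)s(\phi)^2/6\mu$ for each pair of sides.

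The three pairs of sides of $\Delta$ contribute $\frac12r(\frac\pi3)\gamma^2/\mu<0.096/\mu$. Now take two of the $\ell+1$ triangles formed by $\Delta$ and the triangles $R\Delta'$ of the large patches. Their nine pairs of sides have angles $\varphi$ and $\frac{2\pi}3\pm\varphi$, three times each, for some $\varphi\in[0,\frac\pi3]$. They contribute $K(\varphi)/\mu$, where
$$K(\varphi)=\tfrac12r(\varphi)s(\varphi)^2+\tfrac12\gamma^2\left(r(\tfrac{2\pi}3-\varphi)+r(\tfrac{2\pi}3+\varphi)\right).$$

The function $r$ is convex and decreasing, and $\varphi^2r(\varphi)$ increases on $[0,\frac57]$. So $K$ increases on $[0,\frac57]$ and decreases afterwards, and $K\le K(\frac57)<0.225$. Taking $\mu=3.96$, we get
$$X\le1.8f_0+c_\ell,\qquad c_\ell=\frac{0.096+0.225\binom{\ell+1}2}{3.96}. \tag{7}$$

If $\ell=1$, we need a second bound. Let $1-x$ be the relative area of the large patch. The lines which meet $\Delta$ and miss this patch have measure $3k(1-p)\le3x$, by Lemma 2. So the chords with both ends on $\partial\Delta$ contribute at most $\gamma x$.

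We have $\varphi r(\varphi)\le\frac\pi2$, and the second term of $K$ is convex. This gives $K(\varphi)\le0.035+0.303\varphi$ on $[0,\frac57]$. By Lemma 2, $x\ge1-a_0(\varphi)$. The right side is concave and increasing, it vanishes at 0, and it exceeds $0.3079$ at $\frac57$. Hence $K(\varphi)\le0.035+0.703x$ for all $\varphi$. Taking $\mu=2.4$, we get
$$X\le1.09f_0+0.71x+0.015\qquad(\ell=1). \tag{8}$$
The same $\mu$ gives
$$X\le1.09f_0+0.04\qquad(\ell=0). \tag{9}$$

### 4.3 The value of a patch

Put $B(P)=a\bar g$ if $\eta\le\frac1{30}$, and $B(P)=0$ otherwise. The 'value' of a patch is
$$v=z(P)+2.8\,(a-a^*)+440\,B(P).$$

**Lemma 5.** *A large patch has $v\ge kp_0$ for every $0\le p_0\le\min(p,\sqrt a)$. A small patch has $v\ge1.71a$ or $v\ge k(a+0.065)$.*

*Proof.* For a large patch, (2) gives $z\ge kp-18.4\,Gp^2/a-\frac73G$. Since $G\le0.002$, this increases with $p$ on $[0,1]$. So
$$z\ge kp_0-20.8G\ge kp_0-440a\bar g .$$

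For a small patch, there are three cases.

(i) Suppose $\eta>\frac1{30}$, and put $q=(1-3\eta)p$. Then $z\ge0.577q-\frac23t$. By (1), the patch lies in a strip of width $t(1-3\eta)/\eta$, so $a\le3.51\,tq/\eta$. Since $a>25t^2$, we have
$$q\ge t\max\big(3.88(1-3\eta),\ 7.12\eta\big).$$
If $\eta\le0.1$, then $\frac23t\le0.25q$ and $1.71a\le0.19q$. If $\eta\ge0.1$, then $\frac23t\le0.47q$ and $1.71a\le0.07q$. Either way, $v\ge1.71a$.

(ii) Suppose $\eta\le\frac1{30}$ and $a\le0.05$. By (2),
$$z-1.71a\ge0.403\sqrt a-\tfrac43t-1.71a .$$
The right side is concave in $\sqrt a$, and positive at $a=25t^2$ and at $a=0.05$. So $v\ge1.71a$.

(iii) Suppose $\eta\le\frac1{30}$ and $a>0.05$. By (2), $z\ge\frac7{12}(kp-10.4\,Gp^2/a)-\frac23G$. This again increases with $p$ on $[0,1]$. Since $6.8G\le440a\bar g$, we get
$$v\ge\tfrac7{12}kp_0+2.8(a-a^*)\qquad\text{for }0\le p_0\le\min(p,\sqrt a).$$

If $P=\Delta\cap R\Delta'$, then $a\le\frac17$. Lemma 2 gives $v\ge\frac7{12}k\sqrt{8a/9}\ge k(a+0.065)$.

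Otherwise $G=2t$. Shrink $P$ by the factor $\frac12$ towards a point where $g=2t$. On the image we have $g>t$, so $a-a^*\ge\frac14a$. By (2), $v\ge k(0.453\sqrt a+0.7a)\ge k(a+0.065)$.

By concavity, it suffices to check the last two inequalities at the ends of $[0.05,\frac17]$ and $[0.05,1]$ respectively. ∎

### 4.4 The score of a face

Put $f(F)=1-\sum a^*$ and $B(F)=\sum B(P)$, summing over the patches on $F$.

**Proposition 6.** *Every face satisfies $Z+440B\ge0.983-2.8f-15.4t$.*

*Proof.* We have $f=f_0+\sum(a-a^*)$ and $k\ge1-10.4t$. So it suffices to prove
$$\sum v-X\ \ge\ k-0.017-2.8f_0. \tag{10}$$

First suppose that $\ell\le1$, and that all small patches have $v\ge1.71a$. If $\ell=0$, then $\sum v\ge1.71(1-f_0)$, and (9) gives (10). If $\ell=1$, then Lemmas 2 and 5 give $\sum v\ge k-x+1.71(x-f_0)$, and (8) gives (10).

In the other cases, define the 'surplus' of a patch as $v/k-a$. It is nonnegative. If $\Sigma$ is the total surplus, then $\sum v\ge k-f_0+k\Sigma$. By (7), it suffices to show $\Sigma\ge(c_\ell-0.017)/0.9896$.

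If $\ell\le1$, some small patch has surplus at least $0.065$.

For $\ell\ge2$ we use Lemmas 2 and 5. A large patch with $a\le\frac38$ has surplus at least $\sqrt{8a/9}-a>0.2$. At most two patches have $a>\frac38$. If two large patches do, their total surplus is at least $0.72-0.52=0.2$. So $\Sigma\ge0.2(\ell-1)$.

If $\ell=5$, then four large patches have $a\le\frac38$. The fifth has $a<\frac37$, and surplus at least $0.13$. If $\ell=6$, then all six have $a<\frac27$, and surplus at least $0.21$. We compare:

| $\ell$ | 0, 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| sufficient $\Sigma$ | 0.0648 | 0.180 | 0.352 | 0.582 | 0.869 | 1.214 |
| available $\Sigma$ | 0.065 | 0.2 | 0.4 | 0.6 | 0.93 | 1.26 |

This proves (10). ∎

### 4.5 The empty volume

Let $NV$ be the volume of the empty space within distance 1 of our $N$ tetrahedra. We show that $V>1.2\cdot10^{-5}$. Suppose not. Bars over $B$ and $f$ denote averages over all faces.

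**1. Bound the area of the patches.** By Lemma 1, the prisms are disjoint and empty. A prism has volume $\frac{\sqrt3}4k^2a\bar g\cos\frac\epsilon2$, and it belongs to two faces. So $V\ge0.847\,\bar B$, and $440\bar B<0.0063$. Propositions 4 and 6 give
$$\bar f\ge0.0302-5.5t .$$

**2. Bound the area which is close to other tetrahedra.** For a point $y$ interior to a face, let $\rho(y)$ be the largest radius of an empty ball tangent to the face at $y$ (possibly infinite). Suppose $y\in\Delta$ and $\rho(y)\le\frac t2$. The ball touches another tetrahedron at a point $y'$.

The point $y'$ and the direction of the radius there determine the ball. Outside a set of area zero, the ball determines $y$. We estimate areas per tetrahedron.

- If $y'$ lies in an inner triangle, then $y'=Ry$ and $g(y)\le t$. So $y$ is counted in some $a^*$, or it lies in a discarded patch. The discarded patches cover a fraction at most $83\cdot25t^2=2075t^2$ of $\Delta$.
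- If $y'$ lies elsewhere in the interior of a face, then $y\mapsto y'$ is piecewise an isometry into the rims $F'\setminus\Delta'$. These points $y$ have area at most $36t$.
- If $y'$ lies on an edge or at a vertex, then the center lies on a bisector surface, which makes equal angles with the two radii. So the area element at $y$ equals the area element swept out perpendicularly by the radius from $y'$. This is $\rho\,d(\text{length})\,d(\text{angle})$ for an edge, and $\rho^2\,d(\text{solid angle})$ for a vertex. These points $y$ have area at most $3(\pi-\alpha)t+\pi t^2$.

So the points with $\rho>\frac t2$ have area, per tetrahedron, at least
$$\sqrt3\,k^2(\bar f-2075t^2)-41.74t-\pi t^2\ \ge\ \sqrt3\,(0.0302-30.3t-2080t^2).$$

**3. Integrate over $t$.** The open normal segments of length $\rho(y)$ are empty. They are also disjoint, because $y$ is the unique nearest point of the packing along its segment. The function $\rho$ does not depend on $t$, and step 2 holds for every $t\le\frac1{1000}$. Therefore
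$$V\ \ge\ \frac{\sqrt3}2\int_0^{0.00094}(0.0302-30.3t-2080t^2)\,dt\ >\ 1.24\cdot10^{-5}.$$
This is a contradiction.

**4. Evaluate the packing density.** Suppose $N$ unit tetrahedra with disjoint interiors lie in a cube of side $M$. Dilate the configuration by $1+\frac1M$, and shrink each tetrahedron about its center back to unit size. The tetrahedra are now pairwise disjoint, so
$$N\left(\tfrac{\sqrt2}{12}+1.2\cdot10^{-5}\right)\le(M+3)^3 .$$
Letting $M\to\infty$, we find that every packing has upper density
$$D\le\frac{\sqrt2/12}{\sqrt2/12+1.2\cdot10^{-5}}<0.9999 .$$
This proves the Theorem. ∎

### 4.6 Remark: exposed surface

The same computation bounds the area of exact contact. In any finite packing of regular tetrahedra, more than $3.2\%$ of the total surface touches no other tetrahedron.

To see this, separate the tetrahedra by distances much smaller than $t$. Since $B\le2t$, Propositions 4 and 6 give $2.8\bar f\ge0.0911-O(t)$. As $t\to0$, the patches with $g\le t$ exhaust the regions of contact.

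## 5 Conclusion

The maximal packing density of regular tetrahedra satisfies
$$\tfrac{4000}{4671}\le D<0.9999,$$
where the lower bound is the packing of [2]. The distance between the two bounds is still large, and the challenge $D<0.99$ of [6] remains open.

Our argument shows that about $3\%$ of the surface is exposed, but it uses only a layer of height less than $\frac1{2000}$ above that surface. The reason is step 2 of Sec. 4.5, where we allow the entire rim of every face to cover part of the exposed surface. Better constants in Sec. 4.2–4.4 should give a modest gain. We expect that $D<0.99$ will require a direct estimate of the volume of the holes which the walks surround.
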